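# Function spaces on Riemannian manifolds without an injectivity radius bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amann proved that function spaces on manifolds of bounded geometry, and weighted spaces on conformally related singular manifolds, are retracts of sequence spaces of Euclidean function spaces. We remove the injectivity radius assumption, with or without boundary. Without boundary, the theory up to order $N$ needs only a conjugate radius bound and bounds on $N-3$ derivatives of the Ricci tensor. This order is optimal. The conjugate radius bound cannot be omitted: we construct a complete Ricci-flat manifold on which both interpolation and the Calderón–Zygmund inequality fail for every $p>2$. We also characterize maximal regularity in the weighted spaces.

## 1. Previous results

The central result of Amann [A, Theorem 4.2] is a retraction theorem for manifolds of bounded geometry. Its hypotheses are bounds on all derivatives of the curvature $\mathrm{Rm}$ and the second fundamental form $\mathrm{II}$, a uniform collar, and positive injectivity radii of the interior and the boundary. Density, interpolation, embedding, product and trace theorems follow [A, Theorems 4.4–4.7]. They transfer to singular manifolds [A, Theorem 6.4]. Earlier work of Triebel and of Große–Schneider [GS] also assumes bounded geometry.

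Under weaker hypotheses, individual consequences are known on complete manifolds without boundary.

* The Calderón–Zygmund inequality
$$\|\nabla^2u\|_p\lesssim\|\Delta u\|_p+\|u\|_p,\qquad u\in C_c^\infty,\tag{CZ}$$
holds for $1<p\le2$ if $\mathrm{Ric}$ is bounded below [CCT]. It holds for all $1<p<\infty$ if, in addition, the injectivity radius is positive [MMPV]; see Honda–Zhang [HZ] for RCD spaces. Han–Wang [HW] proved it for all $1<p<\infty$ when $\mathrm{Rm}$ is bounded, together with a parabolic version for $p\ge2$. It can fail for $p>2$ under nonnegative sectional curvature [HMRV].
* Test functions are dense in $W^k_p$ if $\nabla^j\mathrm{Ric}$ is bounded for $j\le k-2$ and either $\mathrm{Rm}$ is bounded or the injectivity radius is positive [IRV]. For $p\le2$ and $k\ge3$, bounds on $\nabla^j\mathrm{Rm}$ for $j\le k-3$ suffice [HMRV]. These two papers also allow some growth at infinity, which we do not pursue.

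We prove the retraction theorem itself under a hypothesis that includes both "Ricci bounds and positive injectivity radius" and "bounded curvature".

## 2. Results

Let $(M,g)$ be a smooth Riemannian $m$-manifold, possibly incomplete and with boundary. A *scale* is a $1$-Lipschitz function $\rho>0$ such that the closed balls $\bar B(x,\rho(x)/2)$ are compact. A *weight* is a measurable $w>0$ with $w\approx w(x)$ on these balls, uniformly in $x$. Put
$$v(x)=\operatorname{vol}B(x,\rho(x)/2),\qquad \|u\|_{W^k_p(w)}=\sum_{j\le k}\|w\rho^j\nabla^ju\|_{L_p}.$$
Derivatives are distributional, except that we require $u\in C^k$ if $p=\infty$. The usual spaces correspond to $\rho=w=1$. Amann's weighted spaces correspond to $w=\rho^{-\lambda-m/p}$.

As in [A], set $H^k_p=W^k_p$ and, for $k<s<k+1$,
$$H^s_p=[W^k_p,W^{k+1}_p]_{s-k},\quad B^s_{p,r}=(W^k_p,W^{k+1}_p)_{s-k,r},\quad B^{k+1}_{p,r}=(W^k_p,W^{k+2}_p)_{1/2,r}.$$

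We use one of two hypotheses, with a constant $K\ge2$.

**(A$_N$)**, for an integer $N\ge2$. The boundary is empty, $\exp_x$ has no critical point in the ball of radius $\rho(x)/K$, and
$$\mathrm{Ric}\ge-K\rho^{-2},\qquad|\nabla^j\mathrm{Ric}|\le K\rho^{-2-j}\quad(0\le j\le N-3).$$

**(B)** For all $j$, $|\nabla^j\mathrm{Rm}|\le K_j\rho^{-2-j}$ and $|\nabla^j\mathrm{II}|\le K_j\rho^{-1-j}$. The inward normal geodesic from $y\in\partial M$ does not meet $\partial M$ at times $0<t\le\rho(y)/K$. In this case put $N=\infty$.

Bounded geometry implies (B) with $\rho=1$. Amann's singular manifolds satisfy (B) with a multiple of his $\rho$, because $\rho(x)^{-2}g$ is uniformly smooth and nondegenerate in his charts.

New examples include all complete hyperbolic manifolds of injectivity radius zero, and their products with $[0,1]$. By Rauch comparison, every complete manifold of bounded curvature satisfies (A$_3$). In fact, every manifold without boundary satisfies (A$_N$) at its curvature scale
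$$\rho(x)=\sup\{r\le1:\ \bar B(x,r)\text{ is compact and }|\nabla^j\mathrm{Rm}|\le r^{-2-j}\text{ on it for }j\le N\}.$$

Fix $q\in(m,\infty)$, as large as desired. Under (A$_N$), call $(k,p)$ *admissible* if $k\le N$ and $1\le p\le q$, or if $k\le N-1$ and $p=\infty$. Under (B), all pairs with $1\le p\le\infty$ are admissible. The space $\ell_p(a;X)$ has norm $\|(a_i\|F_i\|_X)_i\|_{\ell_p}$.

**Theorem 1 (retraction).** Assume (A$_N$) or (B). There are countably many points $x_i$ and linear maps $S,R$, independent of $k,p,w$, such that $RS=\mathrm{id}$ and
$$W^k_p(w)\xrightarrow{\ S\ }\ell_p(a;W^k_p(\mathbb R^m))\xrightarrow{\ R\ }W^k_p(w),\qquad a_i=w(x_i)v(x_i)^{1/p},$$
are bounded for all admissible $(k,p)$ and all weights $w$.

Below, $H^s_p$ has $0\le s\le N$ and $1<p<\infty$, while $B^s_{p,r}$ has $0<s<N$ and $1\le p,r\le\infty$. For $p=\infty$, replace $N$ by $N-1$. Each $X_j$ denotes a space of type $W^k_p$ with $k\le N$, $H^s_p$ or $B^s_{p,p}$, with $p=p_j$.

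**Theorem 2.** Assume (A$_N$) or (B).

(a) $C_c^\infty(M)$ is dense in $X_0(w)$ if $p_0<\infty$.

(b) For $0<\theta<1$ and $k_0\ne k_1$, with orders and reciprocal exponents interpolated linearly,
$$(W^{k_0}_p(w),W^{k_1}_p(w))_{\theta,r}=B^s_{p,r}(w),\qquad[H^{s_0}_{p_0}(w_0),H^{s_1}_{p_1}(w_1)]_\theta=H^s_p(w_0^{1-\theta}w_1^\theta).$$

(c) Suppose $X_0(\mathbb R^m)\hookrightarrow X_1(\mathbb R^m)$ and $p_0\le p_1$. Then $X_0(w_0)\hookrightarrow X_1(w_1)$ if and only if $w_1v^{1/p_1}\lesssim w_0v^{1/p_0}$.

(d) Suppose $X_0\cdot X_1\hookrightarrow X_2$ on $\mathbb R^m$, $1/p_2\le1/p_0+1/p_1$, and $w_2v^{1/p_2}\lesssim w_0w_1v^{1/p_0+1/p_1}$. Then $X_0(w_0)\cdot X_1(w_1)\hookrightarrow X_2(w_2)$.

(e) Under (B), let $1<p<\infty$ and $s>l+1/p$. Then $u\mapsto(\partial_\nu^ju)_{j\le l}$ is a retraction from $H^s_p(w)$, and from $B^s_{p,p}(w)$, onto
$$\prod_{j=0}^lB^{s-j-1/p}_{p,p}(\partial M;\,w\rho^{j+1/p}).$$

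(f) Under (A$_N$) with $\rho=w=1$, the domain of $(1-\Delta)^{s/2}$ in $L_p$ is $H^s_p$ for $0\le s\le N$ and $1<p<\infty$.

With $N=2$, part (f) contains the inequalities (CZ) quoted above from [MMPV] and [HW]. Under the hypothesis of [HW], it gives all orders up to three.

**Theorem 3 (sharpness).** Let $\rho=w=1$ and $0<\theta<1$.

(a) There is a complete Ricci-flat $4$-manifold on which, for every $2<p<\infty$, (CZ) fails and $W^1_p\not\subset(L_p,W^2_p)_{\theta,\infty}$.

(b) For each $N\ge3$ there is a surface satisfying (A$_N$) on which $W^N_p\not\subset(L_p,W^{N+1}_p)_{\theta,\infty}$ for all $1\le p<\infty$.

(c) Theorem 2(b) fails if the condition on normal geodesics is omitted from (B).

I know of no earlier counterexample to (CZ) with a two-sided Ricci bound. Maximal regularity is treated in Section 7.

Lifting to tangent spaces and counting preimages goes back to Cheeger–Gromov–Taylor [CGT], and lifting is used for estimates in [HW]. The additional step here is a normalized sum over preimages, which turns non-injective charts into an exact retraction.

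## 3. Non-injective charts

**Lemma 4.** There is $\delta\in(0,10^{-3}]$ with the following property. For each $x$, put $r=\delta\rho(x)$. There is a set $E$, equal to $\mathbb R^m$ or to $\{y_m\ge-t\}$ with $t\ge0$, and a local diffeomorphism
$$\varphi:U_{100}\to M,\qquad U_s:=E\cap\{|y|<s\},$$
such that $\varphi(0)=x$ and $\varphi^{-1}(\partial M)=U_{100}\cap\partial E$. The metric $h=r^{-2}\varphi^*g$ satisfies $\frac14|dy|^2\le h\le4|dy|^2$. Moreover, uniformly in $x$:

* under (A$_N$), the coordinates are $h$-harmonic and $h$ is bounded in $W^{N-1}_q$;
* under (B), $h$ is bounded in every $C^k$, and in half-space charts the $y_m$-lines are unit-speed normal geodesics.

*Proof.* Rescale so that $\rho(x)=1$. It suffices to construct such charts of some uniform radius and then dilate.

*Case (A$_N$).* Let $b=1/(2K)$. Let $\Omega$ be the ball of radius $b$ in $T_xM$ with the metric $\exp_x^*g$. We claim that its injectivity radius is at least $b/8$ at each $y$ with $|y|<b/8$.

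By the Gauss lemma, geodesics from $y$ of length less than $b/2$ remain in $\Omega$. They project to geodesics without conjugate points. So $\pi=\exp_y$ is a local diffeomorphism on the ball of radius $b/2$ in $T_y\Omega$. Again by the Gauss lemma, a path of length $\ell$ from $\pi(\xi)$ lifts from $\xi$ whenever $|\xi|+\ell<b/2$.

Lift the segment from $y$ to $0$, starting at the origin of $T_y\Omega$. From its endpoint, lift all radial segments of $\Omega$ of length less than $b/4$. This defines a continuous $\sigma$ on $\{|\cdot|<b/4\}$ with $\pi\sigma=\mathrm{id}$ and $\sigma(y)=0$. On the ball of radius $b/8$ in $T_y\Omega$, both $\sigma\pi$ and the identity lift $\pi$ and fix $0$. They therefore coincide, so $\pi$ is injective there. This proves the claim.

We now use the local harmonic radius theorem ([AC] for $N=2$, [An] for $N\ge3$; see [HH]). Suppose that on a compact ball the injectivity radius and $\mathrm{Ric}$ are bounded below, and $\nabla^j\mathrm{Ric}$ is bounded for $0\le j\le N-3$. Then there are harmonic coordinates of controlled radius about the centre, in which the metric is uniformly close to the Euclidean one and bounded in $W^{N-1}_q$. Apply this at $0\in\Omega$, and compose the inverse chart with $\exp_x$.

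*Case (B).* At $y\in\partial M$ use the Fermi map
$$\Phi_y(\xi,t)=\exp_z(t\nu(z)),\qquad z=\exp_y^{\partial M}\xi,\quad|\xi|<c,\quad0\le t<c.$$
For a small uniform $c$ it is defined, and it meets $\partial M$ only at $t=0$.

The standard bounds on all derivatives of the metric in normal and Fermi coordinates [E, S] do not use injectivity. To recall why, take an orthonormal frame parallel along the $t$-lines, with last vector $\partial_t$. Its coframe $\vartheta$, its connection form $\omega$ and the frame components of curvature satisfy
$$\partial_t\vartheta^a=\omega^a_m,\quad\partial_t\omega=\mathrm{Rm}(\partial_t,\vartheta),\quad d(\nabla^j\mathrm{Rm})=\nabla^{j+1}\mathrm{Rm}*\vartheta+\nabla^j\mathrm{Rm}*\omega.$$
Bounds on derivatives of $(\vartheta,\omega)$ of order less than $k$ thus bound the derivatives of the curvature components up to order $k$. Gronwall's inequality then bounds $(\vartheta,\omega)$ at order $k$. The same argument along rays handles normal coordinates. Applied to $\partial M$, together with the Gauss equation and the bounds on $\mathrm{II}$, it controls the data at $t=0$.

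The pulled-back metric is Euclidean at the origin, so it is uniformly nondegenerate after decreasing $c$. If $d(x,\partial M)<c/2$, translate the Fermi map at a nearest boundary point. Otherwise use $\exp_x$. ∎

**Lemma 5.** For admissible $(k,p)$ and $3\le s\le6$,
$$\sum_{j\le k}\|\nabla_h^jF\|_{L_p(U_s)}\approx\|F\|_{W^k_p(U_s)},\qquad F\in W^k_p(U_s).$$
Under (A$_N$), also $\|fF\|_{W^k_p(U_s)}\lesssim\|f\|_{W^N_q(U_s)}\|F\|_{W^k_p(U_s)}$.

*Proof.* We have $\nabla_h^kF=\partial^kF+\sum_{1\le j<k}c_{kj}\partial^jF$. Here $c_{kj}$ is a polynomial in $h^{-1}$ and in derivatives of $h$ of total order $k-j$. When these coefficients are bounded, the equivalence holds pointwise, because the system is triangular.

Since $W^{N-1}_q\subset C^{N-2}$, the only exception is $c_{N1}$ under (A$_N$), which is bounded in $L_q$. For $p\le q$ and $1/t=1/p-1/q$, the embedding $W^1_p(U_s)\subset L_t(U_s)$ is compact because $q>m$. Hence
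$$\|c_{N1}\partial F\|_p\le\varepsilon\|F\|_{W^2_p}+C_\varepsilon\|F\|_p,$$
and this term can be absorbed.

In the product estimate, the derivatives of $f$ of order less than $N$ are bounded. The remaining term satisfies $\|F\,\partial^Nf\|_p\le\|F\|_t\|\partial^Nf\|_q$. ∎

## 4. Counting preimages

For a chart from Lemma 4, let $n_s(z)=\#(\varphi^{-1}(z)\cap U_s)$ and $n=n_1(x)\ge1$. These numbers are finite for $s<100$.

**Lemma 6.** With constants depending only on $m$,
$$n_6\lesssim n\ \text{ on }M,\qquad n_3\ge n\ \text{ on }B(x,r),\qquad\operatorname{vol}B(x,\ell r)\approx r^m/n\quad(\tfrac18\le\ell\le40).$$

*Proof.* A path of length less than $\ell r$ from $\varphi(y)$ has a unique lift from $y$, provided $|y|+2\ell<100$. Indeed, any partial lift has Euclidean length less than $2\ell$, so it stays in a compact subset of $U_{100}$. Lifts with different starting points have different endpoints. Thus
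$$n_s(z)\le n_{s+2\ell}(z')\qquad\text{if }d(z,z')<\ell r,\quad s+2\ell<100.\tag{1}$$

Next we show $n_{30}(x)\lesssim n$. Fix $y\in\varphi^{-1}(x)\cap U_{30}$. For $\xi\in U_1$, let $\tau(\xi)$ be the endpoint of the lift of $\varphi([0,\xi])$ from $y$. Then $\tau$ is continuous, $\varphi\tau=\varphi$ and $\tau(0)=y$.

Suppose $\varphi(y')=x$ and $|y'-y|<1/4$. The loop $\varphi([y,y'])$ has length less than $r/2$. Its lift $\beta$ from $0$ stays in $U_1$ and ends at some $\xi\in\varphi^{-1}(x)$. By uniqueness of lifts, $\tau\beta=[y,y']$, so $y'=\tau(\xi)$. There are therefore at most $n$ such points $y'$. Covering $U_{30}$ by boundedly many sets of diameter less than $1/4$ gives $n_{30}(x)\lesssim n$.

Since $\varphi(U_s)\subset B(x,2sr)$, (1) gives $n_6(z)\le n_{30}(x)$ for all $z$. It also gives $n_{1+2\ell}\ge n$ on $B(x,\ell r)$. Finally, change of variables gives $\int_Mn_s\approx r^m$ for $1/16\le s\le81$. Therefore
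$$n\operatorname{vol}B(x,40r)\le\int n_{81}\lesssim r^m\lesssim\int n_{1/16}\lesssim n\operatorname{vol}B(x,r/8).\qquad∎$$

Choose a maximal disjoint family of balls $B(x_i,r_i/3)$, where $r_i=\delta\rho(x_i)$. Since $\delta\rho$ is $\delta$-Lipschitz, the balls $B(x_i,r_i)$ cover $M$. Write $\varphi_i,E_i,U_{i,s},n^{(i)}$ for the corresponding data, and put $B_i=B(x_i,12r_i)$.

If $B_i$ meets $B_j$, then $r_i\approx r_j$ and $B_j\subset B(x_i,40r_i)$, and symmetrically. By Lemma 6 their volumes are comparable. Disjointness of the small balls then shows that each $B_i$ meets boundedly many $B_j$.

For $x\in B_i$, the ball $B(x,\rho(x)/2)$ contains $B_i$. Each of its points is reached from $B_i$ by a chain of $O(1/\delta)$ intersecting balls $B_j$. Hence
$$v(x)\approx v_i:=v(x_i)\approx r_i^m/n^{(i)},\qquad x\in B_i.\tag{2}$$

## 5. Proof of Theorem 1

Put $\|u\|_{k,p,i}=\sum_{j\le k}r_i^j\|\nabla^ju\|_{L_p(B_i)}$. Covariant differentiation commutes with local isometries. Change of variables, Lemmas 5 and 6, and (2) give
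$$\|\varphi_i^*u\|_{W^k_p(U_{i,6})}\lesssim v_i^{-1/p}\|u\|_{k,p,i}.\tag{3}$$
Using also $n_3\ge n$ on the covering balls, we obtain
$$\|u\|_{W^k_p(w)}\approx\big\|\big(a_i\|\varphi_i^*u\|_{W^k_p(U_{i,s})}\big)_i\big\|_{\ell_p},\qquad3\le s\le6.\tag{4}$$

For $F$ compactly supported in $U_{i,6}$, define
$$T_iF(z)=\frac1{n^{(i)}}\sum_{\varphi_i(y)=z}F(y).$$
Split $F$ into finitely many pieces supported where $\varphi_i$ is injective. This shows that $T_iF$ has the same local regularity as $F$, has compact support in $B_i$, and satisfies
$$r_i^j|\nabla^jT_iF|\le T_i(|\nabla_h^jF|_h).$$
By (2), $\|T_iF\|_1\lesssim v_i\|F\|_1$. By Lemma 6, $\|T_iF\|_\infty\lesssim\|F\|_\infty$. Interpolation and Lemma 5 yield
$$\|T_iF\|_{k,p,i}\lesssim v_i^{1/p}\|F\|_{W^k_p}.\tag{5}$$

Fix smooth cutoffs $\chi,\tilde\chi:\mathbb R^m\to[0,1]$. Take $\chi=1$ on $\{|y|\le3\}$ with support in $\{|y|<4\}$, and $\tilde\chi=1$ on $\{|y|\le4\}$ with support in $\{|y|<5\}$. Set
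$$\Theta=\sum_iT_i\chi.$$
This sum is locally finite, and $\Theta\ge1$ by Lemma 6.

By (3), (5) and bounded overlap, $\varphi_i^*\Theta$ is uniformly bounded in $W^N_q(U_{i,6})$ under (A$_N$), and in every $C^k(U_{i,6})$ under (B). By the chain rule, so is its reciprocal. Thus $1/\varphi_i^*\Theta$ is a uniformly bounded multiplier on $W^k_p(U_{i,6})$.

Define
$$S_iu=\chi\,\varphi_i^*(u/\Theta),\qquad Su=(S_iu)_i,\qquad RF=\sum_iT_i(\tilde\chi F_i).$$
By (3), (5) and bounded overlap, these maps are bounded between $W^k_p(w)$ and $\ell_p(a;W^k_p(E_i))$. Since $T_i(F\varphi_i^*f)=f\,T_iF$,
$$RSu=\frac u\Theta\sum_iT_i\chi=u.$$
When $E_i$ is a half-space, compose $S_i$ with Seeley's extension operator, and let $R$ act on restrictions. This replaces $E_i$ by $\mathbb R^m$. ∎

## 6. Proof of Theorem 2

Take $q$ larger than every finite exponent involved.

**(b)** A retraction of Banach couples induces a retraction of their interpolation spaces. Moreover, complex interpolation of spaces $\ell_p(a;X)$ acts separately on $p$, $a$ and $X$ [T, 1.2.4, 1.18.1]. So $H^s_p(w)$ is a retract of $\ell_p(a;H^s_p(\mathbb R^m))$, and the complex formula follows from the Euclidean one.

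Let $\Lambda_j$ be the Littlewood–Paley blocks on $\mathbb R^m$. Define $\mathbf B^s_{p,r}$ by the norm
$$\big\|\big(2^{js}\|(\Lambda_jF_i)_i\|_{\ell_p(a;L_p)}\big)_{j\ge0}\big\|_{\ell_r}.$$
By the inequalities of Young and Bernstein, it is a retract of $\ell^s_r(\ell_p(a;L_p))$, and
$$\mathbf B^k_{p,1}\subset\ell_p(a;W^k_p)\subset\mathbf B^k_{p,\infty}.$$
We have $(\ell^{s_0}_{r_0}(Y),\ell^{s_1}_{r_1}(Y))_{\theta,r}=\ell^s_r(Y)$ for $s_0\ne s_1$ and any Banach space $Y$ [T, 1.18.2]. Consequently both sides of the real formula equal $R\mathbf B^s_{p,r}$. Note that $\mathbf B^s_{p,p}=\ell_p(a;B^s_{p,p})$.

*Remark.* For $r\ne p$ the order of summation matters. The model $\ell_p(B^s_{p,r})$ in [A, Theorem 4.2(ii),(v)] must be replaced by $\mathbf B^s_{p,r}$, already on $\mathbb R^m$; see [B].

**(a)** Finite sequences of test functions are dense in $\ell_{p_0}(a;X_0(\mathbb R^m))$, and $R$ maps them into $C_c^\infty(M)$.

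**(c)** Sufficiency follows from $\ell_{p_0}\subset\ell_{p_1}$. For necessity, test with $T_i\chi$, the image under $R$ of a sequence whose only nonzero entry is $\chi$. Its $X_0(w_0)$-norm is $\lesssim w_0(x_i)v_i^{1/p_0}$. It is at least $1$ on $B(x_i,r_i)$, so its $X_1(w_1)$-norm is $\gtrsim w_1(x_i)v_i^{1/p_1}$. Now use (2).

**(d)** The map $\tilde Su=(\tilde\chi\varphi_i^*u)_i$ has the same bounds as $S$, and $u_0u_1=R(\tilde Su_0\cdot Su_1)$. Apply the Euclidean product estimate and Hölder's inequality for sequences.

**(e)** Restrict the formulas for $S$ and $R$ to $\partial M$ and $\partial E_i$, and call the results $\dot S,\dot R$. We still have $\dot R\dot S=\mathrm{id}$. The proofs of (3) and (5) apply on the boundary with $v_i/r_i$ in place of $v_i$. So $\dot S,\dot R$ are bounded between $W^k_p(\partial M;w\rho^{1/p})$ and $\ell_p(a;W^k_p(\partial E_i))$, and hence between the corresponding Besov spaces.

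Since the charts are Fermi charts,
$$\partial_\nu^jRF=\sum_ir_i^{-j}\,T_i\big(\partial_m^j(\tilde\chi F_i)|_{\partial E_i}\big).\tag{6}$$
The half-space trace theorem and density now give boundedness of the trace.

Given $(f_j)_{j\le l}$, use the half-space coretraction to choose $F_i$ with $\partial_m^jF_i|_{\partial E_i}=r_i^j\dot S_if_j$. These traces are supported in $\operatorname{supp}\chi$, near which $\tilde\chi=1$. Thus (6) gives $\partial_\nu^jRF=f_j$, and $(f_j)\mapsto RF$ is a bounded right inverse.

**(f)** In our harmonic charts, $\Delta_h=h^{ab}\partial_a\partial_b$ has coefficients bounded in $C^{N-2,1-m/q}$. Apply the interior $W^k_p$ estimate on $U_3\Subset U_6$ and sum using (4). This gives
$$\|u\|_{W^k_p}\lesssim\|\Delta u\|_{W^{k-2}_p}+\|u\|_p,\qquad2\le k\le N,\tag{7}$$
whenever the right side is finite.

Let $A=1-\Delta$ in $L_p$. Then $D(A)=W^2_p$, by (7), part (a) and closedness of $A$. By Stein's theorem on symmetric Markov semigroups, $A$ has bounded imaginary powers. Its fractional domains therefore form a complex interpolation scale [T, 1.15.3]. By (b), $D(A^{1/2})=W^1_p$. Induction using (7) gives $D(A^{k/2})=W^k_p$ for $k\le N$. Interpolation gives the remaining orders. ∎

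## 7. Maximal regularity

Let $\rho\le1$ and $1<p<\infty$. Put $Y_0=W^0_p(w)$ and $Y_1=W^2_p(w\rho^{-2})$.

Theorem 7.2 of [A] asserts maximal regularity of the heat equation in this pair whenever $w$ is a power of the singularity function. That assertion needs an additional hypothesis. Consider a connected manifold without boundary which is compact apart from an end
$$\big((0,1]\times Z,\ dr^2+r^{2\alpha}g_Z\big),\qquad Z\text{ closed},\quad\alpha\ge1,\quad m\ge2.\tag{8}$$
Amann's singularity function is $\rho\approx r^\alpha$. For $0\ne\psi\in C_c^\infty(1,2)$, the functions $u_\varepsilon=\psi(r/\varepsilon)$ satisfy
$$\|\Delta u_\varepsilon\|_{Y_0}\lesssim\varepsilon^{-2}\|u_\varepsilon\|_{Y_0},\qquad\|u_\varepsilon\|_{Y_1}\gtrsim\varepsilon^{-2\alpha}\|u_\varepsilon\|_{Y_0}.$$
If $\alpha>1$, the functions $tu_\varepsilon$ violate the maximal regularity estimate for every weight.

We give an exact criterion. Let $L=\operatorname{div}(\mathsf a\nabla)$, where $\mathsf a$ is real, $C^1$, bounded and uniformly elliptic, with $|\nabla\mathsf a|\lesssim1/\rho$. Let $e^{tL}$ be the positive semigroup obtained by closing its form on $C_c^\infty(M)$. Fix $\omega>0$ and put
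$$G=\int_0^\infty e^{t(L-\omega)}dt,\qquad\mathbb E=\{u\in L_p(\mathbb R_+;Y_1)\cap W^1_p(\mathbb R_+;Y_0):u(0)=0\}.$$

**Theorem 7.** Under (A$_2$), the following are equivalent.

(i) $\|\rho^{-2}Gf\|_{Y_0}\lesssim\|f\|_{Y_0}$ for bounded, compactly supported $f$.

(ii) $\partial_t+\omega-L:\mathbb E\to L_p(\mathbb R_+;Y_0)$ is an isomorphism, and on bounded, compactly supported $f$ its inverse is $Jf(t)=\int_0^te^{s(L-\omega)}f(t-s)\,ds$.

*Proof.* Assume (i) and put $u=Jf$. As in Weis's argument for positive semigroups [W], positivity and Minkowski's inequality give
$$\|u(\cdot,x)\|_{L_p(dt)}\le G\big(\|f\|_{L_p(dt)}\big)(x).$$
Hence $\|\rho^{-2}u\|_{L_p(Y_0)}\lesssim\|f\|_{L_p(Y_0)}$.

Take $q>\max(p,m+2)$. In chart $i$, rescale time by $r_i^2$. The resulting operator has uniformly elliptic, uniformly Hölder leading coefficients, and its drift is bounded in $L_q$. Extend $u$ by zero to negative times. Apply the interior parabolic $W^{2,1}_p$ estimate [LSU, IV.9–10] on $U_3\Subset U_6$ over unit time intervals. Summing over these intervals, and then over $i$ by (4), gives
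$$\|u\|_{\mathbb E}\lesssim\|f-\omega u\|_{L_p(Y_0)}+\|\rho^{-2}u\|_{L_p(Y_0)}\lesssim\|f\|_{L_p(Y_0)}.$$
So $J$ extends to a bounded right inverse. It is a left inverse on $C_c^\infty((0,\infty)\times M)$, which is dense in $\mathbb E$ by Theorem 2(a). This proves (ii).

Conversely, apply (ii) to $1_{(0,2T)}f$ with $f\ge0$. For $T<t<2T$ the solution dominates $\int_0^Te^{s(L-\omega)}f\,ds$. Divide the estimate by $T^{1/p}$ and let $T\to\infty$ to obtain (i). ∎

On (8), suppose that $\alpha=1$ or that $Z$ is flat. Extend $r$ by $1$ off the end. Then $|\mathrm{Rm}|\lesssim r^{-2}$, so (A$_2$) holds with $\rho=r$. For $\alpha>1$ the end collapses at this scale, so this choice is not available in [A].

**Corollary 8.** In this situation, let $L=\Delta$, $w=r^\gamma$ and $\mu=1+\alpha(m-1)$. Then (ii) holds if and only if
$$2-\mu/p<\gamma<\mu-\mu/p.$$

For cones, results of this kind are known; see [R] and its references. The use of superharmonic weights below is in the spirit of Seo [Se].

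*Proof.* For $0<\sigma<\mu-2$, we have $-\Delta r^{-\sigma}=\sigma(\mu-2-\sigma)r^{-\sigma-2}$ on the end. Extend $r^{-\sigma}$ smoothly and add a large constant. This gives $h\approx r^{-\sigma}$ with $(\omega-\Delta)h\gtrsim r^{-\sigma-2}$. The maximum principle on an exhaustion yields $Gr^{-\sigma-2}\lesssim r^{-\sigma}$.

For $\gamma$ in the stated range, write $\gamma p=(2+\sigma_1)(p-1)-\sigma_2$ with $\sigma_1,\sigma_2\in(0,\mu-2)$. Hölder's inequality gives
$$r^{(\gamma-2)p}|Gf|^p\lesssim r^{-\sigma_2-2}\,G\big(r^{(2+\sigma_1)(p-1)}|f|^p\big).$$
Integrating and using the symmetry of $G$ proves (i).

Conversely, take $0\le\psi\in C_c^\infty$, $\psi\ne0$. Near $r=0$, the mean of $G\psi$ over $Z$ is a positive solution of $z''+(\mu-1)z'/r=\omega z$. Since $\mu\ge2$, this equation has a basis of solutions tending to $1$ and to $\infty$ as $r\to0$. So $z\gtrsim1$ near $0$. Condition (i) and its dual give $r^{\gamma-2}G\psi\in L_p$ and $r^{-\gamma}G\psi\in L_{p'}$. The volume density is $r^{\mu-1}$, so these force the two inequalities. ∎

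## 8. Proof of Theorem 3

### (a) A Ricci-flat counterexample

The idea is to force the gradients of $W^2_p$ functions to be small on a set of large capacity. A related mechanism, due to De Philippis and Núñez-Zimbrón, underlies the examples in [HMRV].

**The manifold.** Let $P\subset\mathbb R^3$ be locally finite, and suppose
$$V(x)=1+\sum_{e\in P}\frac1{2|x-e|}$$
converges off $P$. The Gibbons–Hawking construction [GH, AKL] gives a smooth Ricci-flat $M^4$ with an isometric circle action of period $2\pi$ and a smooth proper quotient map to $\mathbb R^3$. Off $P$,
$$g=V|dx|^2+V^{-1}\eta^2,\qquad d\eta=*dV,$$
where $\eta$ is a connection form. The metric is complete because $V\ge1$.

For $n=k^3$, divide $Q=[-\frac12,\frac12]^3$ into $n$ equal cubes $Q_e$, with set of centres $P_n$. Take
$$P=\bigcup_n(z_n+n^{-1}P_n),\qquad z_n=(10^n,0,0).$$
Fix a large $n$. Use the coordinate $y=n(x-z_n)\in3Q$ and write $V=n^2W$. Then
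$$g=W|dy|^2+n^{-2}W^{-1}\eta^2,\qquad W=\frac1n\sum_{e\in P_n}\frac1{2|y-e|}+O_{C^1}(n^{-2}).$$
Multiply the volume measure by $n/(2\pi)$, so that it projects to $W\,dy$. This does not affect the inequalities under consideration.

We have $W\gtrsim1$ on $3Q$ and $\int_{3Q}W\lesssim1$. For $y\in Q_e$, counting lattice points gives $n^{-1}\sum_{e'\ne e}|y-e'|^{-2}\lesssim1$. Hence
$$W=\frac1{2n|y-e|}+O_{C^1}(1)\qquad\text{on }Q_e.\tag{9}$$

**Holonomy.** The generator $\xi$ of the action is dual to $V^{-1}\eta$. In the orthonormal coframe $\vartheta^0=V^{-1/2}\eta$, $\vartheta^i=V^{1/2}dx^i$,
$$d(V^{-1}\eta)=V^{-2}\sum_{(i,j,l)\text{ cyclic}}\partial_iV\,(\vartheta^0\wedge\vartheta^i+\vartheta^j\wedge\vartheta^l).$$
So $\nabla\xi$ is $\frac12V^{-2}|\nabla_xV|$ times an orthogonal complex structure. Parallel transport around an orbit is $\exp(-2\pi\nabla\xi)$. It therefore rotates every vector through the angle
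$$\beta=\frac{\pi|\nabla_yW|}{nW^2}.$$

Put $b=T/n$ with $T\ge1$, and $Q_e^\circ=Q_e\setminus B(e,b)$. By (9), $W\approx1$ on $Q_e^\circ$, independently of $T$. For large $n$, the shell $\Sigma_e=\{b<|y-e|<2b\}$ lies in $Q_e$, and $\beta\approx T^{-2}$ on it. Fix $T$ so large that $0<c\le\beta\le\pi$ there.

For smooth $f$ on $M$, let $\bar f,F_1,F_2$ be the orbit means of $f,|\nabla f|,|\nabla^2f|$. Orbits over $\Sigma_e$ have length $\approx1/n$. Transporting $\nabla f$ around them gives the first of the following estimates; the other two follow by averaging:
$$F_1\lesssim n^{-1}F_2\ \text{ on }\Sigma_e,\qquad|\nabla_yF_1|\le W^{1/2}F_2,\qquad|\nabla_y\bar f|\le W^{1/2}F_1.\tag{10}$$

**Capacity.** Fix $\sigma\in(2,3)$ with $\sigma\le p$. Consider a ray from $e$ that leaves $Q_e$ at distance $\ell\le1/k$. For $b<s<\ell$, Hölder's inequality and $\sigma<3$ give
$$F_1(s)^\sigma\lesssim b^{-3}\int_b^{2b}F_1^\sigma\,t^2dt+b^{\sigma-3}\int_b^\ell|F_1'|^\sigma t^2dt.$$
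Integrate against $s^2ds$ and over directions. Since $\ell^3\le1/n$, (10) yields
$$\int_{Q_e^\circ}F_1^\sigma\lesssim n^{2-\sigma}\int_{Q_e^\circ}F_2^\sigma.$$

By (9), the union $H$ of the removed balls satisfies $\int_HW\lesssim n^{-2}$. Thus
$$\int_HW^{1/2}F_1\lesssim\int_HWF_1\lesssim n^{-2/p'}\|\nabla f\|_p.$$
Summing over $e$ and applying the Hölder and Poincaré inequalities, we obtain
$$\inf_c\|\bar f-c\|_{L_1(Q)}\lesssim\varepsilon_n\|f\|_{W^2_p},\qquad\varepsilon_n=n^{2/\sigma-1}+n^{-2/p'}\to0.\tag{11}$$
By local approximation, (11) holds for all $f\in W^2_p$.

**Conclusion.** Fix $\psi\in C_c^\infty(\operatorname{int}3Q)$ which is nonconstant on $Q$, and let $u_n=\psi(y)\in C_c^\infty(M)$. Since $|\nabla u_n|=W^{-1/2}|\nabla_y\psi|$ and $\Delta u_n=W^{-1}\Delta_y\psi$,
$$\|u_n\|_{W^1_p}+\|\Delta u_n\|_p\lesssim1.$$
On the other hand, (11) gives
$$1\lesssim\|u_n-f\|_p+\varepsilon_n\|f\|_{W^2_p}\qquad\text{for every }f\in W^2_p.$$
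So the norm of $u_n$ in $(L_p,W^2_p)_{\theta,\infty}$ is $\gtrsim\varepsilon_n^{-\theta}$. The closed graph theorem rules out the inclusion. Taking $f=u_n$ gives $\|\nabla^2u_n\|_p\to\infty$, so (CZ) fails. ∎

### (b) The order is optimal

Let $Q=[-\frac12,\frac12]^2$ and $z_n=(0,10n)$. Take $\psi\in C_c^\infty(\operatorname{int}3Q)$ with $\psi=1$ on $Q$. On $\mathbb R^2$ put
$$g=e^{2\phi}|dy|^2,\qquad\phi=\sum_{n\ge1}n^{1-N}\psi(y-z_n)\sin(ny_1).$$
The function $\phi$ is bounded in $C^{N-1}$. So the Gauss curvature $\kappa$ has bounded covariant derivatives through order $N-3$, and (A$_N$) holds. On $z_n+Q$,
$$|\nabla^{N-2}\kappa|\ge cn\,|\sin(ny_1+N\pi/2)|-C.$$
By the Ricci identity, $\kappa\,df$ is a difference of contractions of $\nabla^3f$. Differentiating $N-2$ times gives
$$|\nabla^{N-2}\kappa|\,|df|\lesssim\sum_{j\le N+1}|\nabla^jf|.$$

Let $(f_n)$ be bounded in $W^{N+1}_p$. By Rellich's theorem, a subsequence of $f_n(\cdot+z_n)$ converges in $W^1_p(Q)$. The last two estimates show that
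$$\int_Q|\sin(ny_1+N\pi/2)|\,|df_n(y+z_n)|\,dy\to0.$$
The first factor converges weak-$*$ to $2/\pi$, so the limit function is constant.

Now let $u_n=u(\cdot-z_n)$, where $u$ is a test function nonconstant on $Q$. This sequence is bounded in $W^N_p$. If the inclusion held, then for every $\varepsilon>0$ there would be a bounded sequence $(f_n)$ in $W^{N+1}_p$ with $\|u_n-f_n\|_p\le\varepsilon$. This is impossible for small $\varepsilon$. ∎

### (c) The boundary condition

The planar domain $\{0\le y_2\le(1+y_1^2)^{-1}\}$ satisfies all the curvature bounds in (B). For $0\ne\psi\in C_c^\infty(\mathbb R)$, the functions $u_n=y_2\psi(y_1-n)$ satisfy
$$\|u_n\|_p\approx n^{-2-2/p},\qquad\|u_n\|_{W^1_p}\approx\|u_n\|_{W^2_p}\approx n^{-2/p}.$$
They violate $\|u\|_{W^1_p}^2\lesssim\|u\|_p\|u\|_{W^2_p}$, which is a consequence of Theorem 2(b). ∎

## References

[A] H. Amann, *Function spaces on uniformly regular and singular Riemannian manifolds*, arXiv, January 2025.

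[An] M. Anderson, *Convergence and rigidity of manifolds under Ricci curvature bounds*, Invent. Math. 102 (1990).

[AC] M. Anderson, J. Cheeger, *$C^\alpha$-compactness for manifolds with Ricci curvature and injectivity radius bounded below*, J. Differential Geom. 35 (1992).

[AKL] M. Anderson, P. Kronheimer, C. LeBrun, *Complete Ricci-flat Kähler manifolds of infinite topological type*, Comm. Math. Phys. 125 (1989).

[B] G. Bourdaud, *Localisations des espaces de Besov*, Studia Math. 90 (1988).

[CCT] J. Cao, L.-J. Cheng, A. Thalmaier, arXiv:2108.13058.

[CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982).

[E] J. Eichhorn, *The boundedness of connection coefficients and their derivatives*, Math. Nachr. 152 (1991).

[GH] G. Gibbons, S. Hawking, *Gravitational multi-instantons*, Phys. Lett. B 78 (1978).

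[GS] N. Große, C. Schneider, arXiv:1301.2539.

[HH] E. Hebey, M. Herzlich, *Harmonic coordinates, harmonic radius and convergence of Riemannian manifolds*, Rend. Mat. Appl. 17 (1997).

[HMRV] S. Honda, L. Mari, M. Rimoldi, G. Veronelli, arXiv:2011.14630.

[HW] Y. Han, B. Wang, arXiv:2603.22742 and arXiv:2603.22963.

[HZ] S. Honda, R. Zhang, arXiv:2608.16021.

[IRV] D. Impera, M. Rimoldi, G. Veronelli, arXiv:1908.10951.

[LSU] O. Ladyzhenskaya, V. Solonnikov, N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.

[MMPV] L. Marini, S. Meda, S. Pigola, G. Veronelli, arXiv:2207.08545.

[R] N. Roidos, arXiv:1702.00253.

[S] T. Schick, *Manifolds with boundary and of bounded geometry*, Math. Nachr. 223 (2001).

[Se] J. Seo, arXiv:2411.06761.

[T] H. Triebel, *Interpolation Theory, Function Spaces, Differential Operators*, North-Holland, 1978.

[W] L. Weis, *A short proof for the stability theorem for positive semigroups on $L_p(\mu)$*, Proc. Amer. Math. Soc. 126 (1998).
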